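\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{corol}[lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corol*}{Corollary}

\newcommand{\cO}{\mathcal O}\newcommand{\cU}{\mathcal U}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}\newcommand{\cX}{\mathcal X}\newcommand{\cI}{\mathcal I}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}\newcommand{\GG}{\mathbb G}\newcommand{\ts}{\otimes}
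\newcommand{\van}{\mathrm{van}}
\DeclareMathOperator{\Db}{D^b}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\sloppy

\title{On the derived category of K\"uchle varieties of type (c5)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a full rectangular Lefschetz collection of $12$ vector bundles on the K\"uchle fivefolds of type (c5). It follows that the derived category of a K\"uchle fourfold of type (c5) contains a K3 category, as Kuznetsov predicted. These categories form a new family, attached to the lattice $\langle2\rangle\oplus\langle4\rangle$. We deduce that the moduli space of hyperk\"ahler fourfolds of $K3^{[2]}$-type with a polarization of square $4$ is unirational.
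\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{The K\"uchle varieties}
Let $V$ be a complex vector space of dimension $7$ and let $\GG=\Gr(3,V)$. We write $\cU$ and $\cQ$ for the tautological bundles, of ranks $3$ and $4$, and $\cU^\perp=\cQ^*$. A $4$-form $\lambda$ in the open orbit of $\wedge^4V^*$ is a section of $\cU^\perp(1)$. Its zero locus is the Cayley Grassmannian. A $2$-form $\mu$ is a section of $\wedge^2\cU^*=\cU(1)$, and we consider
\[
X=\{U\in\GG \mid \lambda(U,U,U,V)=0,\ \mu(U,U)=0\}.
\]
We call $X$ a \emph{K\"uchle fivefold} whenever this scheme is smooth of dimension $5$. Then $\omega_X=\cO(-2)$. A \emph{K\"uchle fourfold} is any smooth hyperplane section $Y$ of such an $X$. These are the prime Fano fourfolds of type (c5) of \cite{Kuc}. They have degree $66$, with $h^{3,1}(Y)=1$ and $h^{2,2}(Y)=24$.

In view of these Hodge numbers, Kuznetsov asked whether $\Db(Y)$ contains a K3 category, as happens for cubic and Gushel--Mukai fourfolds \cite{Kuz15}. In \cite{Kuz16} he predicted that $\Db(X)$ has a rectangular Lefschetz decomposition, which would give such a category, and he proved that the Chow motive of a general $X$ is of Lefschetz type. With the same problem in mind, Guseva found a full exceptional collection on the Cayley Grassmannian \cite{Gus}. The question for $X$ and $Y$ remained open, see \cite{Fat}. Meanwhile the very general $Y$ was shown to be irrational \cite{BFG}. In this paper we confirm Kuznetsov's prediction.

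We prove fullness by placing auxiliary tensor bundles in the category generated by the collection, and then restricting an orthogonal object to a covering family of zero loci. This technique is used in \cite{Kuz08,FM,Gus}. Here it needs two additions. Half of our bundles are not tautological, and they only appear at the end, as summands of a bundle of rank $12$. Moreover, the auxiliary bundles are not obtained from explicit resolutions. We show instead that they are isomorphic to their own shift in a quotient category, which forces them to vanish there.

Section \ref{s1} sets up the collection, Section \ref{s2} studies the zero loci, and Section \ref{s3} deals with the auxiliary bundles. The main result is proved in Section \ref{s4}. Section \ref{s5} is devoted to periods.

\subsection*{The geometry of the fivefold}
A vector $w\in V$ is a section of $\cQ$, and a covector $\xi\in V^*$ is a section of $\cU^*$. Their zero schemes in $X$ are
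\[
C_w=\{U\ni w\},\qquad \Sigma_\xi=\{U\subset\ker\xi\}.
\]
In general these are a conic and a sextic del Pezzo surface. For $w_0$ spanning the kernel of $\mu$, the locus $F=C_{w_0}$ is a threefold, which is central in \cite{Kuz16}.

We will use two known facts about $X$. First, its integral cohomology is torsion-free and of Tate type, with even Betti numbers $1,1,4,4,1,1$. This is proved in \cite[\S5]{Kuz16} for general $X$, and holds for all $X$ by deformation. Second, Guseva \cite[\S1.2]{Gus} constructs on the Cayley Grassmannian, hence on $X$, a vector bundle $\cE_{10}$ with
\begin{equation}\label{E10}
0\to S^2\cU\to\cE_{10}\to\cU^\perp\to0,\qquad \cE_{10}(1)\cong\cE_{10}^*.
\end{equation}

\subsection*{The main result}

\begin{thmA}
Every K\"uchle fivefold $X$ carries three mutually orthogonal exceptional bundles $\cE_1,\cE_2,\cE_3$, of rank $2$ and determinant $\cO(1)$, such that
\[
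\Db(X)=\langle\cB,\cB(1)\rangle,\qquad \cB=(\cO,\ \cU^*,\ \cE_1,\ \cE_2,\ \cE_3,\ \wedge^2\cU^*),
\]
is a full exceptional collection. For every smooth hyperplane section $Y\subset X$ we have
\[
\Db(Y)=\langle\cA_Y,\cB|_Y\rangle,
\]
where $\cA_Y$ has Serre functor $[2]$ and the Hochschild homology of a K3 surface.
\end{thmA}

The collection also gives access to the lattice $H^4(Y,\ZZ)_\van$, the orthogonal of $H^4(X,\ZZ)$. Let $\mathsf U$ be the hyperbolic plane, and set
\[
\Lambda=\mathsf U^{\oplus2}\oplus E_8^{\oplus2}\oplus\langle2\rangle\oplus\langle4\rangle.
\]

\begin{thmB}
We have $H^4(Y,\ZZ)_\van\cong\Lambda$, and the period map of K\"uchle fourfolds dominates the $20$-dimensional period space of $\Lambda$. For very general $Y$, the category $\cA_Y$ is not equivalent to the derived category of a twisted K3 surface, nor to the K3 category of a cubic or Gushel--Mukai fourfold.
\end{thmB}

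\begin{corol*}
The moduli space of polarized hyperk\"ahler fourfolds of $K3^{[2]}$-type and square $4$ is unirational. So is the moduli space of polarized hyperk\"ahler sixfolds of $K3^{[3]}$-type and square $2$.
\end{corol*}

For $K3^{[2]}$-type, the unirational cases known to us are square $2$, and squares $6$, $22$, $38$ in divisibility $2$, see \cite{Deb}. A result of Fatighenti and Onorati on the image of the infinitesimal period map of $Y$ is announced in \cite[Proposition 3.4]{Fat}. We do not use it, and we claim no priority for that step.

\section{A semiorthogonal sequence of bundles}\label{s1}

Set $\cL=\wedge^2\cQ$, so that $\cL^*=\cL(-1)=\wedge^2\cU^\perp$. We write $\ad$ for traceless endomorphisms. The subcategory \emph{generated} by some objects is the smallest thick subcategory containing them. Besides the tautological sequences we will need:
\begin{gather}
0\to S^2\cU\to V\ts\cU\to\wedge^2V\ts\cO\to\cL\to0,\label{L1}\\
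0\to\cL(-1)\to\wedge^2V^*\ts\cO\to V^*\ts\cU^*\to S^2\cU^*\to0.\label{L2}
\end{gather}

We compute cohomology on $X$ with the Koszul complex of $(\lambda,\mu)$, whose terms are $\wedge^k(\cQ(-1))\ts\wedge^j(\wedge^2\cU)$. Tensor such a term with $S_\alpha\cU^*\ts S_\beta\cU^\perp$. By Pieri's rule, the summands are indexed by the pairs $x|z$ of strictly decreasing sequences
\[
x=\alpha+(6,5,4)-\delta,\qquad z=\beta+(3,2,1,0)+(k,k,k,k)-\epsilon.
\]
Here $\delta$ is a permutation of $000$, $110$, $211$, $222$ for $j=0,1,2,3$ respectively, and $\epsilon\in\{0,1\}^4$ has $k$ entries equal to $1$. For instance, $\alpha=0$ gives $x=654,643,542,432$, and $\beta=0$ gives $z=3210,4320,5421,6432,6543$.

By Bott's theorem a pair contributes exactly when $x$ and $z$ have no common entry. It then contributes a representation of $SL(V)$ in total degree $\#\{(a,b)\mid x_a<z_b\}-j-k$. Listing the pairs gives the following, where $\bar1=-1$.

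\begin{lem}\label{bott}
\textup{(i)} No pair contributes for the following bundles, so they are acyclic on $X$:
\begin{gather*}
\cO(-1),\quad \cU,\quad \cU(-1),\quad S^2\cU,\quad S^2\cU(-1),\quad \ad\cU,\quad \ad\cU(-1),\\
\cL(-1),\quad \cU\ts\cL(-1),\quad S_{2,2}\cU^\perp,\quad S_{2,1,1}\cU^\perp,\quad \cU\ts S^2\cQ.
\end{gather*}

\textup{(ii)} The table lists all contributions for the bundles in its first column, each followed by $(k,j)$. They have total degree $0$, except in the last two rows, where they have total degree $1$.
\[
\begin{array}{l|lll}
\cO & 654|3210:\ \CC\ (0,0)\\
\cU^* & 754|3210:\ V^*\,(0,0)\\
\cQ & 654|321\bar1:\ V\,(0,0)\\
\cU\ts\cL & 764|5321:\ \CC\ (1,0) & 652|4310:\ \CC\ (0,2)\\
S^2\cU(1) & 763|5421:\ \CC\ (2,0) & 651|4320:\ \CC\ (1,2)\\
\ad\cU\ts\cQ & 652|4310:\ \CC\ (1,1)\\
\cU^*\ts\ad\cQ & 653|421\bar1:\ V\,(0,1) & 754|6321:\ \CC\ (2,0) & 642|5310:\ \CC\ (1,2)\\
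\cU\ts\cU^\perp(1) & 764|5320:\ V\,(1,0) & 753|4210:\ V^*\,(0,1) & 753|6421:\ \CC\ (2,1)\\
S^2\cU^\perp(1) & 754|6320:\ V\,(1,1) & 765|8432:\ \CC\ (3,0) & 653|7421:\ \CC\ (2,2)\\ \hline
\cU^*\ts\cL(-1) & 743|6521:\ \CC\ (2,1)\\
S^2\cU^*\ts\cL(-1) & 843|6521:\ V^*\,(2,1)
\end{array}
\]

\textup{(iii)} For $\cO(1)$, $\cU(1)$ and $\cU^\perp(1)$, the contributions other than $H^0(\GG,-)$ have total degree $-1$. Their dimensions add up to $14$, $1$ and $2$ respectively. So these bundles have no higher cohomology on $X$, all their sections come from $\GG$, and $h^0=21,20,33$.
\end{lem}

By Serre duality, a bundle $\cG$ on $X$ is acyclic if and only if $\cG^*(-2)$ is.

\begin{lem}\label{M}
There is a bundle $\cM$ of rank $12$, filtered with successive quotients $\cU^*,\cL,\cU(1)$, such that any eight consecutive terms of the sequence
\[
\dots,\ \cU,\ \cO,\ \cU^*,\ \cM,\ \cU(1),\ \cO(1),\ \cU^*(1),\ \cM(1),\ \cU(2),\ \dots
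\]
are semiorthogonal. The terms other than the twists of $\cM$ are exceptional.
\end{lem}

\begin{proof}
Lemma \ref{bott} shows that $\cO$ and $\cU$ are exceptional. It also gives $\Ext^\bullet(\cG(1),\cG')=0$ for $\cG,\cG'\in\{\cO,\cU^*,\cL,\cU(1)\}$. Indeed, this condition is symmetric in $\cG,\cG'$ by Serre duality, and the ten cases follow from (i), with
\[
\cL(-1)^{\ts2}=S_{2,2}\cU^\perp\oplus S_{2,1,1}\cU^\perp\oplus\cO(-1).
\]
In the same way there are no Ext's from $\cU^*$, $\cL$ or $\cU(1)$ to $\cO$, and none from $\cU(1)$ to $\cU^*$. Finally, by (ii),
\[
\Ext^\bullet(\cL,\cU^*)\cong\Ext^\bullet(\cU(1),\cL)\cong\CC[-1].
\]
Let $0\to\cU^*\to\cM'\to\cL\to0$ be the non-trivial extension. Then $\Ext^\bullet(\cM',\cU^*)=0$ and $\Ext^\bullet(\cU(1),\cM')=\CC[-1]$. Let $0\to\cM'\to\cM\to\cU(1)\to0$ be the non-trivial extension. Then $\Ext^\bullet(\cM,\cU^*)=\Ext^\bullet(\cU(1),\cM)=0$. So the eight terms starting with $\cO$ are semiorthogonal, and Serre duality gives the other cases.
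\end{proof}

We will work with the two subcategories generated as follows:
\begin{align*}
\cW&=\langle\cU,\cO,\cU^*,\cM,\cU(1),\cO(1),\cU^*(1)\rangle,\\
\cD&=\langle\cO,\cU^*,\cM,\cU(1),\cO(1),\cU^*(1),\cM(1),\cU(2)\rangle.
\end{align*}
In both lists $\cM$ can be replaced by $\cL$. Hence $\cW$ is stable under $\cG\mapsto\cG^*(1)$. It contains $\cQ$, $\cU^\perp$, $\cU^\perp(1)$, and also $S^2\cU$ by \eqref{L1}. By Lemma \ref{M}, the bundle $\cM(-1)$ is right orthogonal to $\cW$.

\section{Conics and del Pezzo surfaces in the fivefold}\label{s2}

The Koszul complexes of $w\in V$ and $\xi\in V^*$ are
\begin{align*}
K_w&=[\cO(-1)\to\cQ(-1)\to\cL(-1)\to\cU^\perp\to\cO],\\
K_\xi&=[\cO(-1)\to\cU^*(-1)\to\cU\to\cO].
\end{align*}
Note that $K_w(1)$ and $K_\xi(1)$ lie in $\cW$. In both complexes all terms but $\cO$ are acyclic. So the general $C_w$ and $\Sigma_\xi$ are non-empty and connected, and they are smooth by Bertini's theorem.

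Let $H$ be the hyperplane class. By adjunction, $-H$ restricts to the canonical class of both. Thus $C_w$ is a conic and $\Sigma_\xi$ is a del Pezzo surface. The latter has degree $6$, since $\chi(K_\xi(1))=21-20+7-1=7$. It contains lines, so $\Pic X=\ZZ H$.

\begin{lem}\label{jump}
The set $T=\{[w]\in\PP V\mid\dim C_w\ge2\}$ has dimension at most $3$.
\end{lem}

\begin{proof}
The $C_w$ are the fibres of the map $\pi$ from the sevenfold $\PP_X(\cU)$ to $\PP V$. Let $h$ be the pull-back of the hyperplane class, so that $h^6H=2$. If $\dim T\ge4$, then $\pi^{-1}(T)$ contains a prime divisor $D$ whose image has dimension at most $4$. Write $D=aH+bh$. From $Dh^5=0$ we get $2a=Dh^6=0$, and then $2b=Dh^5H=0$. This is absurd.
\end{proof}

\begin{lem}\label{F}
The form $\mu$ has rank $6$. If $w_0$ spans its kernel and $F=C_{w_0}$, there are exact sequences
\begin{gather}
0\to\cU\xrightarrow{\mu}\cU^\perp\xrightarrow{w_0}\cO\to\cO_F\to0,\label{F1}\\
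0\to S^2\cU\to\cU\ts\cU^\perp\to\cL(-1)\to\cO_F\to0.\label{F2}
\end{gather}
\end{lem}

\begin{proof}
Suppose that $u_1,u_2\in\ker\mu$ are independent. The $2$-form $\lambda(u_1,u_2,\cdot,\cdot)$ on the $5$-dimensional space $V/\langle u_1,u_2\rangle$ has a non-zero vector $u_3$ in its kernel. Then $\langle u_1,u_2,u_3\rangle\in X$, and the equation $\mu(u_1,u_2)=0$ has zero differential at this point. This contradicts smoothness.

The map $\mu:\cU\to\cU^\perp$ drops rank exactly along $F$, and only by one. Since $\Pic X=\ZZ H$ and $H^0(\cQ(-1))=0$, the section $w_0$ does not vanish on a divisor. By the Hilbert--Burch theorem the cokernel of $\mu$ is torsion-free of rank one. It surjects onto $\cI_F$, so it equals $\cI_F$. This proves \eqref{F1}.

Near a point of $F$, the complex $\cU\to\cU^\perp$ is homotopic to a complex $\cO\to\cO^2$ given by a regular sequence generating $\cI_F$. Its exterior square is therefore locally a Koszul complex, and it resolves $\wedge^2(\cI_F/\cI_F^2)$. This line bundle on $F$ is trivial, because $\cI_F/\cI_F^2$ is the quotient of $\cU^\perp|_F$ by $\cU|_F/\cO_Fw_0$, and $\det\cU=\det\cU^\perp$. This proves \eqref{F2}.
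\end{proof}

A sextic del Pezzo surface has three conic bundles $f_i$ over $\PP^1$. Their fibre classes satisfy $c_ic_j=1$ for $i\ne j$, and $c_1+c_2+c_3=H$.

\begin{prop}\label{dP}
Let $\Sigma=\Sigma_\xi$ with $\xi$ general. Then $\cU|_\Sigma\cong\bigoplus_i\cO_\Sigma(-c_i)$, and a general fibre of each $f_i$ is of the form $C_w$.
\end{prop}

\begin{proof}
All terms of $K_\xi\ts\cU$ are acyclic, so $\cU|_\Sigma$ is acyclic. Hence $f_{i*}(\cU|_\Sigma)$ is a sum of copies of $\cO_{\PP^1}(-1)$. It is not zero, since $\cU$ has Euler characteristic $1$ on a fibre. We get a non-zero map $\cO_\Sigma(-c_i)\to\cU|_\Sigma$. As $H^0(\cU|_\Sigma)=0$, this map identifies the target of $f_i$ with $\PP B_i$, for some $2$-dimensional subspace $B_i\subset\ker\xi$, in such a way that $f_i(U)\subset U$. The maps $(f_i,f_j)$ are surjective, so $\mu(B_i,B_j)=0$ for $i\ne j$.

The two sides of $\bigoplus\cO_\Sigma(-c_i)\to\cU|_\Sigma$ have the same determinant. So if this map is not an isomorphism, the three vectors $f_i(U)$ are everywhere dependent. Then $\Pi=B_i+B_j$ does not depend on the pair $i\ne j$, and it is isotropic for $\mu$. We may assume $\xi(w_0)\ne0$, so that $\mu$ is symplectic on $\ker\xi$. We cannot have $\dim\Pi=2$, for then $\Pi$ would be contained in every $U\in\Sigma$. So $\Pi$ is Lagrangian.

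Away from at most one point of $\Sigma$, the intersection $\mathcal P=\cU\cap\Pi$ is now a subbundle of rank $2$. The form $\mu$ gives $\cU/\mathcal P\cong(\Pi/\mathcal P)^*\cong\det\mathcal P$. This makes $\omega_\Sigma=\det\cU$ a square, which is false. The first claim follows.

Let $\lambda^\vee\in\wedge^3V$ be the trivector dual to $\lambda$. It vanishes on $U^\perp$ for every $U\in X$. Hence $u\mapsto\lambda^\vee(\xi,\mu(u,\cdot),\cdot)$ is an endomorphism of $\cU|_\Sigma$. It acts by a scalar on each summand, so
\begin{equation}\label{eigen}
\lambda^\vee(\xi,\mu(w,\cdot),\cdot)\in\CC w\qquad\text{for all }w\in B_i.
\end{equation}
The contraction of $\lambda^\vee$ with a non-zero covector has rank $6$ or $4$, according to the two orbits of $G_2$ on $\PP V^*$. So for fixed $[w]\ne[w_0]$, the solutions $[\xi]$ of \eqref{eigen} form a linear space of dimension at most $3$. By Lemma \ref{jump}, the solutions $([w],[\xi])$ with $[w]\in T\smallsetminus\{[w_0]\}$ form a set of dimension at most $6$.

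For general $\xi$, the line $\PP B_i$ therefore meets $T$ in finitely many points. For general $w\in B_i$, the scheme $C_w$ is then a Cohen--Macaulay curve of degree $2$ containing the conic $f_i^{-1}([w])$. So the two coincide.
\end{proof}

From now on we fix such a surface $\Sigma$, and a general fibre $C_i$ of each $f_i$. The sheaves $\cO_\Sigma(H)$ and $\cO_{C_i}(H)$ lie in $\cW$. By the exact sequences of the divisor $C_i\subset\Sigma$, we get
\begin{equation}\label{inW}
\cO_\Sigma(H\pm c_i)\in\cW,\qquad\text{and in particular}\qquad \cU(1)|_\Sigma\in\cW.
\end{equation}

\section{Generating further bundles}\label{s3}

The next lemma is the key point. It compares two bundles in two ways, and the results differ by a shift.

\begin{lem}\label{periodic}
In the quotient $\Db(X)/\cW$, the object $P=S^2\cU^*$ satisfies
\[
P\cong P[1]\cong S^2\cU(1)\cong\cU\ts\cU^*\cong\cL(-1).
\]
\end{lem}

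\begin{proof}
We work in the quotient. Sequence \eqref{L2} gives $\cL(-1)\cong P[-2]$. By \eqref{F1} we have $\cO_F\in\cW$, so \eqref{F2} gives $\cU\ts\cU^\perp\cong\cL(-1)$. The dual tautological sequence, tensored with $\cU$, then yields
\[
\cU\ts\cU^*\cong\cU\ts\cU^\perp[1]\cong P[-1].
\]
On the other hand, $K_\xi\ts\cU(1)$ is the resolution
\[
0\to\cU\to\cU\ts\cU^*\to S^2\cU(1)\oplus\cU^*\to\cU(1)\to\cU(1)|_\Sigma\to0.
\]
By \eqref{inW} it gives $\cU\ts\cU^*\cong S^2\cU(1)$. Finally \eqref{E10} gives $S^2\cU(1)\cong\cE_{10}(1)\cong\cE_{10}^*\cong P$. Hence $P\cong P[-1]$.
\end{proof}

\begin{corol}\label{rigid}
We have $\Ext^\bullet(\cL,\cM)=0$, and $\Ext^i(\cM,\cM)=0$ for $i\ne0$.
\end{corol}

\begin{proof}
Since $\cM(-1)$ is right orthogonal to $\cW$, the graded space $\Ext^\bullet(\cL(-1),\cM(-1))$ is isomorphic to its shift. So it is zero. It follows that $\Ext^\bullet(\cM,\cM)=\Ext^\bullet(\cU^*,\cM)$. The latter is concentrated in degree $0$, because by Lemma \ref{bott} this is so for the cohomology of $\cU\ts\cU^*$, $\cU\ts\cL$ and $\cU\ts\cU(1)$.
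\end{proof}

So $\cM$ generates a copy of the category of perfect complexes over the finite-dimensional algebra $\mathsf A=\End(\cM)$. We do not yet know that this subcategory is admissible. For this reason we use the category $\mathrm D^-(X)$ of bounded above complexes with coherent cohomology.

\begin{lem}\label{detect}
Let $\mathcal T$ be $\cW$ or $\cD$. If $S\in\Db(X)$ does not lie in $\mathcal T$, there is an object $G\in\mathrm D^-(X)$, right orthogonal to $\mathcal T$, with $\Hom(S,G)\ne0$.
\end{lem}

\begin{proof}
Start with $G=S$, and run through the generators $\cG$ of $\mathcal T$ from right to left. At each step replace $G$ by the cone of
\[
\RHom(\cG,G)\ts^{\mathbf L}_{\End(\cG)}\cG\to G.
\]
The $\cG$ have no higher self-extensions and are semiorthogonal, so the final $G$ is right orthogonal to $\mathcal T$. Bounded above resolutions by finite free $\End(\cG)$-modules show that $G\in\mathrm D^-(X)$.

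The cone of $S\to G$ lies in the localizing subcategory generated by $\mathcal T$, so $\Hom(S,G)=\Hom(G,G)$. If $G=0$, then $S$ is a compact object in that localizing subcategory. In that case $S\in\mathcal T$ by \cite[Lemma 2.2]{Nee}.
\end{proof}

\begin{corol}\label{aux}
The bundles $S^2\cU^*$, $S^2\cU(1)$, $\cU\ts\cU^*$, $\cU\ts\cU^*(1)$ and $\cL(\pm1)$ lie in $\cW$.
\end{corol}

\begin{proof}
If $G\in\mathrm D^-(X)$ is right orthogonal to $\cW$, then $\Ext^\bullet(S^2\cU^*,G)$ is bounded above and periodic, hence zero. So $S^2\cU^*\in\cW$. We conclude by Lemma \ref{periodic} and the duality $\cG\mapsto\cG^*(1)$.
\end{proof}

\begin{prop}\label{two}
The category $\cD$ contains $\cW$ and $\cW(1)$.
\end{prop}

\begin{proof}
Let $\cD_0\subset\cD$ be generated by all the listed generators of $\cD$ except $\cO$. It is stable under $\cG\mapsto\cG^*(2)$. Mutating $\cU$ through $\cO$, we obtain a semiorthogonal decomposition $\cW=\langle\cO,\cQ,\cW_0\rangle$ with $\cW_0\subset\cD_0$.

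The bundle $\cL(1)$ lies in $\cW$ and is left orthogonal to $\cO$, so it lies in $\langle\cQ,\cW_0\rangle$. Its component along $\cQ$ is not zero. Indeed $\Ext^\bullet(\cL(1),\cQ)=\Ext^{\bullet+1}(\cL(1),\cU)$, and this is Serre dual to the cohomology of $\cU^*\ts\cL(-1)$. As $\cL(1)\in\cD_0$, we get $\cQ\in\cD_0$. Thus $\cW\subset\cD$, and by duality $\cU^\perp(2)\in\cD$.

By \eqref{L2} we have $S^2\cU^*(1)\in\cD$. Since $\cQ(1)$ and $\cU^\perp(2)$ lie in $\cD$, a twist of \eqref{E10} gives $S^2\cU(2)\in\cD$. By Corollary \ref{aux}, all the terms of $K_\xi\ts\cU(2)$ now lie in $\cD$. So $\cD$ contains the summand
\[
\cO_\Sigma(2H-c_3)=\cO_\Sigma(H+c_1+c_2)
\]
of $\cU(2)|_\Sigma$. It also contains $\cO_\Sigma(H+c_1)$ by \eqref{inW}. The quotient of these two sheaves is the line bundle of degree $3$ on $C_2$. Together with $\cO_{C_2}(H)$, which has degree $2$, it generates all line bundles on $C_2\cong\PP^1$.

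Writing $C_2=C_w$, we deduce that $K_w(2)\in\cD$. The other terms of this complex lie in $\cD$, so $\cO(2)\in\cD$. Since $\cU^\perp(2)\in\cD$, we also get $\cU^*(2)\in\cD$. Therefore $\cW(1)\subset\cD$.
\end{proof}

\section{Proof of the main result}\label{s4}

We first show that $\cD=\Db(X)$. By Lemma \ref{detect}, we have to prove that an object $G\in\mathrm D^-(X)$ right orthogonal to $\cD$ is zero. Let $Z$ be the closure of the union of the supports of its cohomology sheaves, and assume that $Z$ is not empty.

By Proposition \ref{two}, the complexes $K_w(1)$ and $K_w(2)$ lie in $\cD$ for every $w$. As $K_w^*\cong K_w(1)[-4]$, both $K_w\ts G$ and $K_w\ts G(-1)$ are acyclic. Suppose that $\dim(C_w\cap Z)\le1$. Then the hypercohomology spectral sequence degenerates, so each cohomology sheaf of $K_w\ts G$ is acyclic, and so is its twist by $\cO(-1)$. Its Hilbert polynomial has degree at most $1$ and two roots, hence the sheaf is zero. By Nakayama's lemma, $G$ vanishes at every point of $C_w$.

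The points of $Z$ which lie on some $C_w$ with $\dim(C_w\cap Z)\le1$ form an open subset of $Z$. Since $G$ vanishes there, this subset is empty. In other words, all non-empty fibres of $\PP_Z(\cU)\to\PP V$ have dimension at least $2$.

The image of this map has dimension $m\le3$ by Lemma \ref{jump}, and some component $Z'$ of $Z$ has dimension at least $m$. The planes $\PP U$, for $U\in Z'$, sweep out a variety of dimension at most $m$, which must then be a threefold. The planes through a general point of this threefold form a family of dimension at least $2$, so they fill its tangent space. Hence the threefold is a linear space $\PP V_4$, and $Z'=\Gr(3,V_4)$.

This means that $\lambda(V_4,V_4,V_4,V)=0$. The one-parameter subgroup of $SL(V)$ with weight $3$ on $V_4$ and weight $-4$ on a complement then contracts $\lambda$ to $0$. But the open orbit is the locus where the invariant of degree $7$ does not vanish. This contradiction proves that $\cD=\Db(X)$.

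\medskip

Next we split $\cM$. The subcategory generated by $\cM$ is now a semiorthogonal component of $\Db(X)$, so it is saturated \cite{BK}. Thus the simple $\mathsf A$-modules are perfect, and $\mathsf A$ has finite global dimension. Write $\cM=\bigoplus_{i=1}^n\cE_i^{\oplus m_i}$, with the $\cE_i$ indecomposable and distinct. The Cartan matrix $\gamma_{ij}=\dim\Hom(\cE_i,\cE_j)$ is then invertible over $\ZZ$, and $HH_0(\mathsf A)$ has dimension $n$ by \cite[\S2.5]{Kel}. Additivity of Hochschild homology \cite{Kuz09} gives $12=2(3+n)$. So $n=3$.

Fix $\cE=\cE_j$, of rank $\rho$. The linear form $\varphi=\chi(-,\cE(-1))$ vanishes on $\cW$, and takes the value $-\rho$ on a point. The equality $\varphi(\cO_{C_i}(H))=0$ says that $\deg\cE|_{C_i}=\rho$. Hence $2c_1(\cE)=\rho H$, and $\rho$ is even.

On a line bundle of degree $d$ on $C_i$, the form $\varphi$ takes the value $(2-d)\rho$. Starting from \eqref{inW} and subtracting conics, we obtain
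\[
\varphi(\cO_{C_i})=2\rho,\qquad \varphi(\cO_\Sigma(c_i))=-\rho,\qquad \varphi(\cO_\Sigma)=-3\rho.
\]
Set $a=\varphi(\cO(-1))$, $b=\varphi(\cQ(-1))$ and $c=\varphi(\cU^*(-1))$. By \eqref{E10} we have $\varphi(S^2\cU^*(-1))=-b$. Using Corollary \ref{aux}, the complexes $K_w$, $K_\xi$ and $K_\xi\ts\cU^*$ give
\[
a-b=2\rho,\qquad c-a=-3\rho,\qquad -b-c=-3\rho.
\]
So $c=\rho$ and $a=4\rho$. Together with Corollary \ref{rigid}, this reads
\begin{equation}\label{chi}
\chi(\cM,\cE)=\chi(\cU^*,\cE)=\rho,\qquad \chi(\cO,\cE)=4\rho.
\end{equation}

Thus $\sum_im_i\gamma_{ij}=\operatorname{rk}\cE_j$ is even for every $j$. Since $(\gamma_{ij})$ is invertible modulo $2$, all the $m_i$ are even. Now $\sum_{i=1}^3m_i\operatorname{rk}\cE_i=12$ forces $m_i=\operatorname{rk}\cE_i=2$. Then $\sum_i\gamma_{ij}=1$, so the Cartan matrix is the identity. The $\cE_i$ are therefore exceptional and mutually orthogonal, with determinant $\cO(1)$. This proves the statement about $X$.

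\medskip

Finally we apply \cite[Theorem 3.5]{Kuz19}. For a variety of dimension $e$ with canonical bundle $\cO(-2)$ and a decomposition $\langle\cB,\cB(1)\rangle$, it says that $\cB$ restricts fully faithfully to any smooth divisor in $|\cO(1)|$, and that the orthogonal has Serre functor $[e-3]$. Here $e=5$. By additivity, the Hochschild homology of $\cA_Y$ has dimensions $1$, $28-6=22$ and $1$, in degrees $-2$, $0$ and $2$. Theorem A is proved.

\section{Periods of K\"uchle fourfolds}\label{s5}

Let $K(Y)$ be the topological K-group of $Y$ modulo torsion, with its unimodular Euler form. The right orthogonal $K(\cA_Y)$ of the six classes of $\cB$ is again unimodular. By the Lefschetz and Hurewicz theorems there is a map $S^2\to Y$ of degree one with respect to $H$. Let $\ell\in K(Y)$ be the push-forward of $1$ along it; this is the class of a line. Let $N\subset K(\cA_Y)$ be spanned by the projections of $\ell$ and of the class $\mathrm{pt}$ of a point.

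\begin{lem}\label{lattice}
We have $(N,-\chi)\cong\langle2\rangle\oplus\langle4\rangle$, and $H^4(Y,\ZZ)_\van\cong(N^\perp,\chi)\cong\Lambda$.
\end{lem}

\begin{proof}
We use Lemma \ref{bott}, formula \eqref{chi} and the isomorphisms $\cE_i^*(1)\cong\cE_i$. The Gram matrix of $\cB$, and the vectors of ranks and degrees, are
\[
\Gamma=\left(\begin{smallmatrix}1&7&8&8&8&20\\&1&2&2&2&9\\&&1&0&0&2\\&&&1&0&2\\&&&&1&2\\&&&&&1\end{smallmatrix}\right),\qquad
\begin{aligned} r&=(1,3,2,2,2,3),\\ d&=(0,1,1,1,1,2).\end{aligned}
\]
We find $\Gamma^{-1}r=(37,0,-4,-4,-4,3)$ and $\Gamma^{-1}d=(25,1,-3,-3,-3,2)$. For $x,y\in\{\ell,\mathrm{pt}\}$ we have $\chi(x,y)=0$, so the value of $-\chi$ on their projections is $\chi(x,\cB)\Gamma^{-1}\chi(\cB,y)$. Here
\[
\chi(\cB,\mathrm{pt})=\chi(\mathrm{pt},\cB)=r,\qquad \chi(\cB,\ell)=r-d,\qquad\chi(\ell,\cB)=-d.
\]
The result is $\left(\begin{smallmatrix}2&6\\6&22\end{smallmatrix}\right)$, which becomes $\langle2\rangle\oplus\langle4\rangle$ in the basis $\ell$, $\mathrm{pt}-3\ell$.

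The image of $H^*(X,\QQ)$ in $H^*(Y,\QQ)$ has dimension $8$, so it is spanned by the Chern characters of $\cB$ and $N$. Hence $N^\perp\subset K(\cA_Y)$ consists of the classes whose Chern character lies in $H^4(Y,\QQ)_\van$. In particular $\chi$ is symmetric on $K(\cA_Y)$, and $\mathrm{ch}_2=-c_2$ embeds $N^\perp$ isometrically in $H^4(Y,\ZZ)_\van$. The latter lattice is generated by vanishing spheres. Their normal bundles are stably trivial, so their classes are the Chern characters of their Thom classes. Thus $N^\perp\cong H^4(Y,\ZZ)_\van$. This lattice is even, of signature $(20,2)$.

The saturation of $N$ has determinant $8$ or $2$, and the same holds for $N^\perp$. An even lattice of even rank never has determinant congruent to $2$ modulo $4$. So $N$ is saturated, and $N^\perp$ has the same discriminant bilinear form as $\Lambda$. An indefinite even lattice, whose rank exceeds the length of its discriminant group by at least $2$, is determined by its signature and this form \cite[Theorem 1.11.3 and Corollary 1.13.3]{Nik}. Hence $N^\perp\cong\Lambda$.
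\end{proof}

Dominance of the period map rests on the following vanishing.

\begin{prop}\label{vanishing}
For a general K\"uchle fivefold, $H^2(X,\wedge^2T_X(-1))=0$.
\end{prop}

\begin{proof}
Let $\cN=\cU^\perp(1)\oplus\cU(1)$. The differential $T_\GG\to\cN$ of the section $(\lambda,\mu)$ gives a resolution $\cK^0\to\cK^1\to\cK^2$ of $\wedge^2T_X(-1)$, with
\begin{align*}
\cK^0&=\wedge^2T_\GG(-1)=(S^2\cU^*\ts\cL(-1))\oplus(\cU\ts S^2\cQ),\\
\cK^1&=T_\GG\ts\cN(-1)=\cU^*\ts\cQ\ts(\cU\oplus\cU^\perp),\\
\cK^2&=S^2\cN(-1)=S^2\cU(1)\oplus\cK^2_+,\qquad \cK^2_+=(\cU\ts\cU^\perp(1))\oplus S^2\cU^\perp(1).
\end{align*}
This complex is defined on the universal zero locus $\cX$, over the space of all pairs $(\lambda,\mu)$. Let $R$ be the bigraded coordinate ring of this space. By Lemma \ref{bott}, the only cohomology groups on $\cX$ are $H^1(\cK^0)$, $H^0(\cK^1)$ and $H^0(\cK^2)$. They are free $R$-modules and commute with restriction to $X$. Their generators are given by the table, where $(k,j)$ is the degree in $(\lambda,\mu)$. Consider the differentials
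\[
d_1:H^0(\cK^1)\to H^0(\cK^2),\qquad d_2:H^1(\cK^0)\to\operatorname{coker}d_1.
\]
We have to show that $d_2$ is surjective at a general pair $(\lambda,\mu)$.

\smallskip
\emph{Step 1: the cokernel of $d_1$.} Choose a basis $e_1,e_2,e_3$ of $U$. Define forms on $V/U$ by
\[
m_i=\mu(e_i,\cdot),\qquad \omega_1(p,f)=\lambda(f,e_2,e_3,p),\qquad n_1=m_2\wedge m_3,
\]
and cyclically. We view $\cK^i$ as polynomials of degree $i$ in $(p,r)\in\cN^*=\cQ(-1)\oplus\wedge^2\cU$, where $r=r_1e_2\wedge e_3+\cdots$. Write $\omega_r=\sum r_i\omega_i$, $n_r=\sum r_in_i$ and $m(p)=(m_i(p))_i$. The image in $\cN$ of a tangent vector $(f_1,f_2,f_3)\in(V/U)^3$ is
\begin{equation}\label{ds}
\textstyle\sum_ig_i(f_i),\qquad g_i=\omega_i(p,\cdot)+(r\times m)_i .
\end{equation}
Give a term of degree $(k,j)$ in $(\lambda,\mu)$ and of degree $(a,b)$ in $(p,r)$ the \emph{weight} $(k-a,j-b)$. The differentials preserve weights.

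Identifying $3$-forms on $V/U$ with vectors, we get the following sections of $\cK^1$, for $w\in V$ and $\xi\in V^*$:
\begin{align*}
&\text{(a) } f_i=r_iw, &&\text{(b) } f_i=m_i\wedge\omega_r, &&\text{(c) } f_i=\xi(e_i)p,\\
&\text{(d) } f_i=m_i(p)w, &&\text{(e) } f_i=m_i\wedge\omega_{m(p)}, &&\text{(f) } f_1=\omega_2(p,\cdot)\wedge\omega_3-\omega_3(p,\cdot)\wedge\omega_2,
\end{align*}
the last one extended cyclically. The images of (a) and (c) are $\omega_r(p,w)$ and $\det(\xi,r,m(p))$. To compute the image of (b), contract $p$ into the $5$-form $\sum\omega_i\wedge m_i\wedge\omega_r$, which is zero. Up to a term of type (a), with $w=\pm\sum\omega_i\wedge m_i\in H^0(\cQ)$, the image is
\begin{equation}\label{rel}
2\,\omega_r\wedge n_r-\omega_r\wedge\omega_{m(p)}.
\end{equation}
These three images have no term quadratic in $p$. For (d), (e), (f), the terms quadratic in $p$ are respectively
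\[
\omega_{m(p)}(p,w),\qquad -\omega_{m(p)}\wedge\omega_{m(p)}\ \text{ (modulo (d))},\qquad 2\sum_{\rm cyc}\omega_1(p,\cdot)\wedge\omega_2(p,\cdot)\wedge\omega_3.
\]

We test independence at one point of $\cX$. Take for $V/U$ the complexified quaternions, with coordinates $p_0,\dots,p_3$. Let the $\omega_i$ be the $2$-forms given by left multiplication by the three imaginary units, and set $m_i(p)=a_ip_i$ with $a=(1,2,3)$.

Up to non-zero scalars, (d), (e), (f) give the four components of the quaternion $m(p)\cdot p$, then $\sum_{i>0}a_i^2p_i^2$, then $\sum_{i\ge0}p_i^2$. These six quadrics are independent, as one sees from the coefficients of $p_0p_i$, then of $p_0^2$, then of $p_i^2$. The terms linear in $p$ from (a), (b), (c) are the four components of $r\cdot p$, then $\sum a_ir_ip_i$, then the three components of $r\times m(p)$. These eight forms are independent, as one sees from the coefficients of $r_ip_0$, and then by separating the $r_ip_i$ from the $r_ip_j$.

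The same independence holds at a general point of a general $X$. No non-zero vector lies in all $U\in X$, and no non-zero covector vanishes on all of them. So our $24$ sections have independent images in $H^0(X,\cK^2_+)$.

By the table, $H^0(\cX,\cK^1)$ and $H^0(\cX,\cK^2_+)$ are free of rank $24$, with generators of the same weights. The determinant of the map between them is therefore a constant, which we have just shown to be non-zero. Hence $\operatorname{coker}d_1\cong H^0(\cX,S^2\cU(1))$. This module has the basis
\[
q=\omega_r\wedge\omega_r,\qquad q'=\omega_r\wedge n_r,
\]
of weights $(2,-2)$ and $(1,0)$. Indeed, these sections have the degrees given in the table, and they are independent at the point above.

\smallskip
\emph{Step 2: the shape of $d_2$.} Let $\varepsilon$ generate $H^1(\cX,\cU^*\ts\cL(-1))$. On $X$ it is the class of the extension $\cM'$. For $\xi\in V^*$, the class $\xi\varepsilon\in H^1(\cK^0)$ has weight $(2,1)$. The only covariants with values in $V\cong\wedge^6V^*$ of degrees $(0,3)$ and $(1,1)$ are $\mu^3$ and $\lambda\wedge\mu$. So there are constants $s,s'$ with
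\[
d_2(\xi\varepsilon)=s\,\xi(\mu^3)\,q+s'\,\xi(\lambda\wedge\mu)\,q'.
\]
For general $(\lambda,\mu)$ the vectors $\mu^3$ and $\lambda\wedge\mu$ are independent, and $\mu^3$ spans $\CC w_0$. It remains to prove that $s$ and $s'$ are not zero.

\smallskip
\emph{Step 3: $s\ne0$.} For general $X$, the threefold $F$ is a smooth divisor of bidegree $(1,1)$ in $\PP^2\times\PP^2$, and $\cU|_F/\cO_Fw_0\cong\cO(-1,0)\oplus\cO(0,-1)$, see \cite[Lemmas 3.2 and 3.4]{Kuz16}. So $\cO_F(-1)$ and $\wedge^2\cU|_F$ are acyclic. By \eqref{F1} and Lemma \ref{M} we have $\Ext^\bullet(\cM,\cO_F)=0$, hence $\Ext^\bullet(\cM',\cO_F)=0$. Therefore the push-out of $\varepsilon$ along $w_0:\cU^*\to\cO_F$ is a non-zero class $\varepsilon(w_0)\in H^1(F,\cL(-1))$.

Evaluation at $w_0$ defines a map $T_\GG|_F\to\cQ|_F$. Its exterior square sends $\xi\varepsilon$ to a non-zero multiple of $\xi(w_0)\,\varepsilon(w_0)$. On $T_X|_F$ the evaluation is the differential of the section $w_0$, so it factors through the normal bundle of $F$, whose determinant is trivial. Thus $\wedge^2T_X(-1)\to\cL(-1)|_F$ factors through $\cO_F(-1)$, and it is zero on $H^1$.

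If $d_2(\xi\varepsilon)=0$, then $\xi\varepsilon$ comes from $H^1(X,\wedge^2T_X(-1))$, and so $\xi(w_0)=0$. Choosing $\xi$ with $\xi(\lambda\wedge\mu)=0$ and $\xi(w_0)\ne0$, we get $s\ne0$.

\smallskip
\emph{Step 4: $s'\ne0$.} Replacing $\lambda$ by $\lambda+t\mu^2/2$ does not change $X$, and it replaces $\omega_i$ by $\omega_i+tn_i$. By \eqref{ds}, the substitution $r\mapsto r-t\,m(p)$ identifies the new complex $\cK^\bullet$ with the old one. It takes the new section $q$ to
\[
q+2t\,(q'-\omega_r\wedge\omega_{m(p)})+O(t^2).
\]
By \eqref{rel}, this equals $q-2tq'+O(t^2)$ modulo the image of $d_1$. If $s'$ were zero, this class would span the image of $d_2$ for every $t$. But that image does not depend on $t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
The first statement is in Lemma \ref{lattice}. Let $X$ be general. We check that varying $\lambda$, $\mu$ and the hyperplane gives all first-order deformations of $Y$. The tautological sequence and Lemma \ref{bott} give $H^1(X,T_\GG)=H^2(X,T_\GG(-1))=0$, hence $H^1(Y,T_\GG)=0$. Moreover, all sections of $(\cN\oplus\cO(1))|_Y$ come from $\GG$, by Lemma \ref{bott}(iii) and the vanishing of $H^1$ for $\cU$, $\cU^\perp$ and $\cO$.

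Now consider the sequence
\[
0\to\wedge^2T_Y(-1)=\Omega^2_Y\to\wedge^2T_X(-1)|_Y\to T_Y\to0.
\]
Its connecting map $H^1(T_Y)\to H^2(\Omega_Y^2)$ is the product with the class of the normal sequence, which lies in $H^1(T_Y(-1))=H^{3,1}(Y)$. Its cokernel embeds in $H^2(Y,\wedge^2T_X(-1))$. By Proposition \ref{vanishing}, this group embeds in $H^3(X,\wedge^2T_X(-2))=H^{3,3}(X)$, which has dimension $4$. So the differential of the period map has rank at least $24-4=20$. The period map is algebraic by Borel's theorem \cite{Bor}, and hence dominant.

It follows that a very general $Y$ has no non-zero Hodge class in $H^4(Y,\QQ)_\van$. The numerical Grothendieck group of $\cA_Y$, tensored with $\QQ$, is then $N\ts\QQ$. This is a definite plane of discriminant $8$ modulo squares. For a twisted K3 surface, the class of a point is isotropic. For the K3 category of a cubic fourfold the numerical group contains $A_2$ \cite{AT}, and for that of a Gushel--Mukai fourfold it contains $A_1^{\oplus2}$ \cite{KP}. Their discriminants are $3$ and $4$. So none of these categories is equivalent to $\cA_Y$.
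\end{proof}

\begin{proof}[Proof of the Corollary]
In both cases the polarization $h$ has divisibility $1$, its orthogonal is $\Lambda(-1)$, and the moduli space is irreducible, see \cite[\S3]{Deb}. By the global Torelli theorem \cite[Theorem 8.4]{Mar}, the moduli space is birational to the quotient of a component of the period domain of $h^\perp$ by the stabilizer of $h$ in the monodromy group. In these dimensions the monodromy group is the whole group $O^+$ of the Beauville--Bogomolov lattice \cite[\S9]{Mar}. So this stabilizer contains every element of $O^+(h^\perp)$ acting trivially on the discriminant group.

The discriminant group of $\Lambda$ is $\ZZ/2\oplus\ZZ/4$, with generators of squares $1/2$ and $1/4$. Its only isometries are $\pm1$, and $-1$ acts trivially on the period domain. Hence both moduli spaces are birational to the quotient of that component by $O^+(\Lambda)$. By Theorem B, this quotient is dominated by an open subset of the vector space $\wedge^4V^*\oplus\wedge^2V^*\oplus\wedge^3V^*$.
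\end{proof}

\end{document}
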